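\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.02in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\Qb}{\overline{\mathbf Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\title{Sylvester's conjecture over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a totally real field in which $3$ splits completely, and assume that the relative class number of $F(\sqrt{-3})$ is prime to $3$. Let $\pi$ be an integer of $F$ whose norm is, up to sign, an unramified prime $p\ne3$, and which is a local cube at all but at most two primes above $3$. We prove that $y^2=x^3+\pi^2/4$ has analytic rank one over $F$ whenever its root number is $-1$. In that case $\pi$ is a sum of two cubes in $F$. For $F=\Q$ this is Sylvester's conjecture, proved by Yin and by Burungale--Tian.

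The points come from CM points on Shimura varieties for $\U(n,1)$ over $\Q(\sqrt{-3})$. We show that certain theta one-forms have $3$-integral periods for every $n$, which gives integrally normalized maps to the Fermat cubic. The images of the CM points are then studied by reduction at $\pi$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The cube-sum problem over a totally real field}
Sylvester's conjecture, now a theorem, states that the primes $p\equiv4,7,8\pmod9$ are sums of two rational cubes. The same question makes sense for prime elements of a number field. For instance, the element $(9+\sqrt{13})/2$ has norm $17$, and
\[
\frac{9+\sqrt{13}}2=\left(\frac{36-9\sqrt{13}}{13-3\sqrt{13}}\right)^3+\left(\frac{19\sqrt{13}-63}{26-6\sqrt{13}}\right)^3 .
\]

Let $F$ be a totally real field of degree $d$ and discriminant $d_F$, and put $M=F(\sqrt{-3})$. We assume throughout that
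\begin{equation}\label{eq:H}
3\text{ splits completely in }F,\qquad 3\nmid h_M/h_F .
\end{equation}
This holds for $\Q$. It holds for $\Q(\sqrt D)$ when $D\equiv1\pmod3$ and $\Q(\sqrt{-3D})$ has class number prime to $3$, and so for a positive proportion of real quadratic fields \cite{NH}.

For $a\in F^\times$, the cubic $X^3+Y^3=aZ^3$ is isogenous over $F$ to
\[
E_a:\quad y^2=x^3+a^2/4 .
\]
Let $\pi\in\OO_F$ be such that $p=|N_{F/\Q}(\pi)|$ is a prime not dividing $3d_F$, and put
\[
k(\pi)=\#\{v\mid3:\ \pi\not\equiv\pm1\bmod v^2\}.
\]
This counts the primes above $3$ at which $\pi$ is not a cube. The root number of $E_\pi/F$, and also of $E_{\pi^2}/F$, is
\begin{equation}\label{eq:root}
w(\pi)=(-1)^{k(\pi)}\Bigl(\frac p3\Bigr).
\end{equation}

\begin{theorem}\label{thm:main}
If $k(\pi)\le2$ and $w(\pi)=-1$, then
\[
\ord_{s=1}L(s,E_\pi/F)=\ord_{s=1}L(s,E_{\pi^2}/F)=1 .
\]
\end{theorem}

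The degree of $F$ is unrestricted, and the condition $k(\pi)\le2$ is empty when $d\le2$. The case $F=\Q$, $k(\pi)=0$ is the main theorem of Burungale--Tian \cite{BT}.

\begin{theorem}[Sylvester's conjecture over $F$]\label{thm:syl}
Both $\pi$ and $\pi^2$ are sums of two cubes in $F$ in each of the following cases:
\begin{enumerate}
\item $p\equiv4,7,8\pmod9$, and $\pi$ is a cube at all but at most one prime above $3$;
\item $F$ is quadratic and $w(\pi)=-1$, as is always the case when $p\equiv8\pmod9$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:rank}
Under the hypotheses of Theorem~\ref{thm:main}, the curves $E_\pi$ and $E_{\pi^2}$ have Mordell--Weil rank one and finite Tate--Shafarevich group over $F$.
\end{corollary}

\subsection{Prior work}
\subsubsection{Heegner points}
Over $\Q$, the classes $4$ and $7$ were announced by Elkies, treated under a cubic-residue hypothesis by Dasgupta--Voight \cite{DV}, and settled by Yin; see \cite[\S1.2]{BT} for the history. Burungale--Tian obtained the class $8$ by dividing a CM point by $\sqrt{-3}$ before taking a trace that vanishes. Their proof relies on Yin's integrally normalized modular parametrizations, which are controlled by cusps and $q$-expansions. Shimura curves over $F\ne\Q$ have no cusps.

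\subsubsection{Converse theorems}
Sylvester's conjecture also follows from a rank-one $3$-converse. Such results appear in preprints of Kriz \cite{Kr} and Fan--Wan \cite{FW}; the latter treats self-dual Hecke characters of imaginary quadratic fields. OpenAI \cite{OA} has announced the converse for all elliptic curves over $\Q$ and all primes (see also \cite{BTn}). When $F\ne\Q$, the curve $E_\pi$ has bad reduction at $\pi$ and good reduction at the other primes above $p$. It therefore does not come from $\Q$, and these results do not apply to it. None of them is used below.

\subsection{Outline of the proof}
Put $K=\Q(\sqrt{-3})$, $\lambda=\sqrt{-3}$ and $E=E_1$.

\subsubsection{Integral maps}
The norm-one torus of $M/F$ embeds in unitary groups of signature $(n,1)$ over $K$, whose Shimura varieties do have cusps. CM points of this kind were studied by Howard \cite{Ho}. By Murty--Ramakrishnan \cite{MR} and Liu \cite{Liu}, theta one-forms on these varieties come from CM abelian varieties. We write each period of such a form as a difference of two modular symbols and show that their polar parts at $3$ cancel. This gives integral maps to $E$.

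Restriction to a modular curve multiplies such a map by a theta value, of the kind that occurs in the central value formulas of \cite{RVZ,Ya}. We show that this value is constant modulo $3$ on a genus of lattices.

\subsubsection{Inert primes}
For $p\equiv2\pmod3$, Ihara's theorem gives two supersingular points on a modular curve whose difference has image not divisible by $\lambda$. This use of Ihara's theorem follows Bertolini--Darmon \cite{BD} and Cornut \cite{Co}. We lift the two points to points with CM by $M$. The trace of the resulting point of $E$ is torsion of the largest possible order. The division argument of \cite[\S8]{BT}, itself a relative of Kolyvagin's derivative, then applies to its cubic components.

\subsubsection{Split primes}
For $p\equiv1\pmod3$, we construct a point which reduces to zero at exactly one of the two primes of $M$ above $\pi$. Such a point has infinite order. The same asymmetry is visible in Yin's points over $\Q$ (cf.\ \cite[\S5]{BT}).

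\subsection{Vistas}
One would like the full $3$-converse for every $E_a$ over every totally real field. We do not prove it. Our argument sees only the first non-zero term of a congruence modulo $3$, and this is where \eqref{eq:H} and $k(\pi)\le2$ enter. Prime elements of higher residue degree are also left open.

\subsection{Organization}
Sections \ref{sec:weil}--\ref{sec:periods} construct the integral maps. Section \ref{sec:cm} introduces the CM points, and Sections \ref{sec:inert} and \ref{sec:split} prove non-torsion in the two cases. Section \ref{sec:gz} passes to $L$-functions.

\subsection{Notation and conventions}
Fix $K\subset\Qb\subset\C$, and write $\OO=\Z[\omega]$ with $\omega^2+\omega+1=0$. Let $R$ be a valuation ring of $\Qb$ above $3$, with maximal ideal $\mathfrak m$. It is flat over $\OO$, and we put $A_R=A\otimes_\OO R$. A superscript $(N)$ on an adelic object omits the primes dividing $N$.

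We let $[\omega](x,y)=(\omega x,y)$ and uniformize $E$ by $(\wp,\wp'/2)$, with lattice $\Omega\OO$. Thus
\[
\wp'^2=4\wp^3+1,\qquad\Delta=-27 .
\]
The Hecke character of $E$ is $\nu(a\OO)=a$ for $a\equiv1\pmod3$. The group $E[3]$ is $K$-rational, and $E[\lambda^3]$ generates a cubic extension of $K$ ramified at $\lambda$. The torsion of $E(\Qb)_R$ is $E[3^\infty]_R$, and reduction at a prime not above $3$ is injective on it.

\part{Theta forms and their periods}

\section{The Weil representation}\label{sec:weil}
This section fixes the Weil representation and its integral structure away from $3$. It also recalls the theta one-forms and their relation to $E$ (cf.\ Theorem~\ref{thm:liu}).

\subsection{Lattice vectors}
A hermitian space $V$ over $K$ carries the symplectic form $\langle x,y\rangle=\Tr((x,y)/\lambda)$. Let $\psi$ be the standard character of $\A_f$. Let $\cS(V)=\bigotimes'\cS(V_\ell)$ be the smooth irreducible representation of the Heisenberg group, so that
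\[
\rho(x)\rho(y)=\psi(\langle x,y\rangle/2)\rho(x+y).
\]
The group $\U(V)(\A_f)$ acts on $\cS(V)$ through Kudla's splitting \cite{Ku} attached to $\nu$. One has $g\rho(x)g^{-1}=\rho(gx)$, and orthogonal sums correspond to tensor products.

For the hyperbolic plane $H$, the space $\cS(H)$ consists of the Schwartz functions on $\A_{K,f}$. Upper unipotent elements multiply by $\psi(bN(a))$, and lower ones do the same to the Fourier transform. The Levi factor acts by $\phi(a)\mapsto\tilde\nu(b)\phi(ab)$, where $\tilde\nu$ has conductor $3$ and $\tilde\nu(b)=1/\bar b$ for $b\in K^\times$.

A self-dual lattice $L\subset V_\ell$ determines a \emph{spherical} vector $\phi_L$, unique up to a scalar. For $x\in L$, the operator $\rho(x)$ acts on it by $1$ if $\ell\ne2$, and by $(-1)^{(x,x)}$ if $\ell=2$. For $\ell\ne3$ put
\[
\cS_R(V_\ell)=\bigoplus_{x\in V_\ell/L}R\,\rho(x)\phi_L .
\]
For $V=H$ we take $\phi_L=\mathbf1_{\OO_\ell}$, so this is the module of $R$-valued functions.

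\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item If $\ell\ne3$, then $\U(L)$ fixes $\phi_L$. If $\ell=3$, the elements of $\U(L)$ congruent to $1$ modulo $3$ fix $\rho(x)\phi_L$ for every $x\in\lambda^{-1}L$.
\item If $\ell\ne3$, then $\cS_R(V_\ell)$ is stable under $\U(V_\ell)$.
\item Let $\ell$ be inert. Let $\Lambda=\Lambda_1\oplus\Lambda_2$ be an orthogonal sum of rank-one lattices with $\Lambda^\vee=\ell^{-1}\Lambda$, and let $L\supset\Lambda$ be self-dual. Then $\sum_{u\in\mu_{\ell+1}}(u,1)\phi_L=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After adding $L$ with the opposite form, we may assume that $L$ is hyperbolic. In the Schr\"odinger model $\phi_L$ is then the characteristic function of a lattice. It is fixed by the integral unipotent elements, and by the integral Levi elements on which $\tilde\nu\circ\det$ is trivial. This proves the assertions for $\phi_L$. If $\ell=3$, $u\equiv1\pmod3$ and $x\in\lambda^{-1}L$, then $ux-x\in\lambda L$ and $\langle x,ux\rangle\in\Z_3$. Hence $\rho(ux)\phi_L=\rho(x)\phi_L$.

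(2) For another self-dual lattice $L'$, a suitable sum $\sum_{x\in L'/(L\cap L')}\pm\rho(x)\phi_L$ is spherical for $L'$. Projecting it back to the line of $\phi_L$ involves only $\ell$-power denominators, so it generates the same Heisenberg module over $R$. Thus $\U(V_\ell)$ scales $\cS_R(V_\ell)$ through a homomorphism to $\C^\times/R^\times$. This homomorphism is trivial on $\U(L)$ and on the perfect group $\SU(V_\ell)$, which suffices for inert $\ell$. For split $\ell$, the unitary group of a line acts by dilations multiplied by values of $\tilde\nu_\ell$, and these are units.

(3) The elements $(u,1)$ permute the $\ell+1$ self-dual lattices containing $\Lambda$ simply transitively. By (1), the sum is therefore fixed by $\U(\Lambda)$. In suitable hyperbolic co-ordinates this group contains the upper unipotents with $b\in\ell^{-1}\Z_\ell$ and the lower ones with $b\in\ell\Z_\ell$. An invariant function is supported on $\ell\OO_\ell$ and periodic under $\OO_\ell$, so it is zero.
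\end{proof}

\subsection{Theta values and theta forms}
Give $W=K^m$ its standard positive form. Then $\cS(W)$ is the space of holomorphic theta functions on $W\otimes\mathbf R$ \cite{Mu}. We write $\theta(\xi)$ for the value of $\xi$ at the origin. The group $\U(W)(\Q)$ acts by linear substitutions, so it preserves $\theta$. For $x\in W$, the number $\theta(\rho(x)\xi)$ is the value of $\xi$ at $\pm x$ times the usual Gaussian factor.

For $V=H\oplus K^m$, let $\mathfrak B_V$ be the ball of negative lines in $V\otimes\mathbf R$. Let $X_V$ be the tower of Shimura varieties
\[
\U(V)(\Q)\backslash\mathfrak B_V\times\U(V)(\A_f)/\mathcal U,
\]
with its canonical model over $K$. The theta series of \cite[Chap.~VIII]{BW} attach to $\phi\in\cS(V)$ a holomorphic one-form $\Theta(\phi)$ on $\mathfrak B_V$, with $\gamma^*\Theta(\gamma\phi)=\Theta(\phi)$ for $\gamma\in\U(V)(\Q)$. They satisfy
\begin{gather}
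\Theta(\phi)=\sum_{a\in K}\phi(a)\,a\,q^{N(a)}\frac{dq}q\qquad(V=H),\label{eq:qexp}\\
\Theta(\phi\otimes\xi)|_{\mathfrak B_V}=\theta(\xi)\Theta(\phi)\qquad(\phi\in\cS(V),\ \xi\in\cS(K^{m'})).\label{eq:restrict}
\end{gather}
The forms $\Theta(g\phi)$, for $g\in\U(V)(\A_f)$, together define a form on $X_V$. It extends to the toroidal compactification, and in particular it is closed.

Put $\mathcal H=\varinjlim_{\mathcal U}\Hom_K(\operatorname{Alb}X_{V,\mathcal U},E)$, where the Albanese variety is that of the compactification. An element $f\in\mathcal H$ assigns a point $f(z,z')\in E$ to any two points $z,z'$ in the same geometric component.

\begin{theorem}[{\cite[Theorem~1.1]{Liu}}]\label{thm:liu}
For $\phi\in\cS(V)$ there is a unique $f_\phi\in\mathcal H\otimes_\OO\C$ which pulls back $dx/2y$ to the form defined by $\phi$. The map $\phi\mapsto f_\phi$ is $\U(V)(\A_f)$-equivariant.
\end{theorem}

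Indeed, for $\dim V\ge3$ Liu decomposes the Albanese variety over $K$ into CM abelian varieties $A_\mu$. The $A_\mu$-part consists of the Weil representations with splitting character $\mu$, and for our splitting $A_\mu$ is $E$. The case $V=H$ follows by \eqref{eq:restrict}.

\section{Theta values at \texorpdfstring{$3$}{3}}\label{sec:theta}
Here we construct the local vectors at $3$ (cf.\ Proposition~\ref{prop:vectors}). We then show that their theta values are constant modulo $3$ on a genus (cf.\ Lemma~\ref{lem:genus}).

For the line $K$, let $\phi_0\in\cS(K_3)$ and $\xi^0\in\cS(K^{(3)})$ be the spherical vectors of $\OO$. We scale them so that $\phi_0\otimes\xi^0$ is the theta function $\Delta^{1/12}\sigma(\Omega z)$. The numbers $\theta(\rho(x)(\phi_0\otimes\xi^0))$ are then values of Siegel functions. They are algebraic integers, and they lie in $R^\times$ when $x\in K/\OO$ is non-zero of order prime to $3$ \cite[Chap.~2]{KL}. We also write $\xi^0$ for its tensor powers, and use these to define $\cS_R$ for $K^m$.

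Call $\xi_3\in\cS(K_3^m)$ \emph{integral} if $\theta(\xi_3\otimes\eta)\in R$ for every $\eta\in\cS_R((K^m)^{(3)})$. Tensor products of integral vectors are integral.

\subsection{Integral vectors}
Fix $c$ with $4c^3=-1$.

\begin{lemma}\label{lem:torsion}
At a non-zero torsion point of $E$ of order prime to $3$, one has $\wp\in c+\lambda R$ and $\wp'\in\lambda^{3/2}R$.
\end{lemma}

\begin{proof}
The substitution $\wp=c+\lambda x'$, $\wp'=2\lambda^{3/2}y'$ gives the model $y'^2=x'^3-\lambda cx'^2-c^2x'$. It has good reduction, so such points have co-ordinates in $R$.
\end{proof}

For $i\in\Z/3\Z$ put $\phi_i=\rho(i/\lambda)\phi_0\in\cS(K_3)$. Set $s=\phi_1+\phi_{-1}$ and $\delta=\phi_1-\phi_{-1}$.

\begin{lemma}\label{lem:fermat}
The vectors $\phi_i$, $\lambda^{-1/2}\delta$ and $\lambda^{-1}(\phi_0-cs)$ are integral. Moreover $\theta(s\otimes\xi^0)=0$ and $\theta(\delta\otimes\xi^0)\in\lambda^{1/2}R^\times$.
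\end{lemma}

\begin{proof}
The three functions $\phi_i\otimes\xi^0$ embed $\C/\lambda\OO$ as a plane cubic in Hesse form. The unit $\omega$ multiplies the first by a primitive cube root of unity. It preserves the lines of the other two, and fixes them because they are non-zero at the origin. Hence the cubic is $X^3+Y^3+Z^3=0$. Since $\sigma$ is odd, the origin is $[0:1:-1]$. An isomorphism with $E$ is given by
\[
\wp=\frac X{Y+Z},\qquad\wp'=\lambda\frac{Y-Z}{Y+Z}.
\]

It suffices to test integrality on $\eta=\rho^{(3)}(x)\xi^0$ with $x\in K\cap3\OO_3$. The values $X,Y,Z$ obtained from $\phi_0,\phi_1,\phi_{-1}$ are Siegel values times roots of unity, so they lie in $R$. They are the co-ordinates of a point of order prime to $3$. If this point is non-zero, Lemma~\ref{lem:torsion} gives $Y-Z\in\lambda^{1/2}R$ and $X-c(Y+Z)\in\lambda R$.

At the origin $X=Y+Z=0$. Up to a root of unity, $Y$ is $\Delta^{1/12}$ times the Klein form at a non-zero point of $E[\lambda]$. There $\wp'=\pm1$, so the identity $\sigma(2z)=-\wp'(z)\sigma(z)^4$ shows that this Klein form is a root of unity. Thus $Y\in\lambda^{1/2}R^\times$.
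\end{proof}

Let $\Xi$ be the group of characters of $\U(1)(\Q_3)$ that are trivial on $-1$ and on the elements congruent to $1$ modulo $3$. Evaluation at $\omega$ identifies $\Xi$ with $\mu_3$. In $K^2$ put $e_\pm=e_1\pm e_2$. These are orthogonal vectors of norm $2$.

\begin{proposition}\label{prop:vectors}
\begin{enumerate}
\item There is an integral vector $D\in\cS(K_3)$, fixed by $\U(1)(\Q_3)$, with $\theta(D\otimes\xi^0)=1$.
\item For non-trivial $\chi_+,\chi_-\in\Xi$ there is an integral pure tensor
\[
\beta(\chi_+,\chi_-)\in\cS(K_3e_+)\otimes\cS(K_3e_-)
\]
on which the unitary groups of the two lines act by $\chi_+$ and $\chi_-$. Any two of these four vectors differ by $\lambda$ times an integral vector. If $\chi_+\chi_-=1$, then $\theta(\beta(\chi_+,\chi_-)\otimes\xi^0)\in\lambda R^\times$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $D=\delta/\theta(\delta\otimes\xi^0)$. It is an eigenvector for $\mu_6$ with non-zero theta value, so $\mu_6$ fixes it. Lemma~\ref{lem:lattice}(1) now gives (1).

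For $a,b\in\{0,1\}$, let $\beta_{ab}$ be the sum of $\rho(x)(\phi_0\otimes\phi_0)$ over the distinct vectors $x=(\pm ae_+\pm be_-)/\lambda$. It is a pure tensor for the two lines. Explicitly,
\[
\beta_{00}=\phi_0\otimes\phi_0,\qquad
\beta_{10},\,\beta_{01}=\tfrac12(s\otimes s\pm\delta\otimes\delta),\qquad
\beta_{11}=s\otimes\phi_0+\phi_0\otimes s .
\]
By Lemma~\ref{lem:fermat}, each is congruent to a unit multiple of $\beta_{00}$ modulo $\lambda$ times an integral vector. The theta values of $\beta_{10}$ and $\beta_{01}$ lie in $\lambda R^\times$.

The reflections in $e_\pm$ preserve $\sigma(\Omega z_1)\sigma(\Omega z_2)$, so they fix every $\beta_{ab}$. Let $r_\pm$ be multiplication by $\omega$ on the line of $e_\pm$. These two elements are conjugate in $\U(\OO_3^2)$, and therefore act on $\beta_{00}$ by the same $\zeta\in\mu_3$. Their product acts non-trivially, so $\zeta\ne1$. On $\rho(\pm e_+/\lambda)\beta_{00}$, the element $r_+$ acts by a scalar and $r_-$ acts by $\zeta$. Since $\beta_{10}$ has non-zero theta value, $r_+r_-$ fixes it, and the scalar is $\zeta^2$. By symmetry, $(r_+,r_-)$ acts on $\beta_{ab}$ by $(\zeta^{1+a},\zeta^{1+b})$. Rescaling the $\beta_{ab}$ by units proves (2).
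\end{proof}

\subsection{Constancy on the genus}

\begin{lemma}\label{lem:genus}
Let $\xi_3\in\cS(K_3^m)$ be integral and fixed by the central $\mu_3$. For every $h\in\U(K^m)(\A_f^{(3)})$,
\[
\theta(\xi_3\otimes h\xi^0)\equiv\theta(\xi_3\otimes\xi^0)\pmod{3R}.
\]
\end{lemma}

\begin{proof}
Let $r$ generate the central $\mu_3$. It fixes $\xi^0$ and permutes the other lines $R\rho(x)\xi^0$ freely. Hence the invariants of $r$ in $\cS_R$, modulo the image of $1+r+r^2$, form a free $R/3$-module with basis $\xi^0$. The group $\U(K^m)(\A_f^{(3)})$ acts on this quotient by a character $\kappa$. The functional $\theta(\xi_3\otimes\cdot)$ is $r$-invariant, so
\[
\theta(\xi_3\otimes h\xi^0)\equiv\kappa(h)\,\theta(\xi_3\otimes\xi^0)\pmod{3R}.
\]
The character $\kappa$ is independent of $\xi_3$ and factors through the determinant. To compute it, take $\xi_3=D^{\otimes m}$ and let $h$ act on the first co-ordinate only. We have $\U(1)(\A_f)=\U(1)(\Q)\U(1)(\widehat\Z)$, and the second factor fixes $D\otimes\xi^0$. Both theta values are then $1$, so $\kappa=1$.
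\end{proof}

\section{Integral maps to the Fermat cubic}\label{sec:periods}
The main result of this section, Proposition~\ref{prop:integral}, bounds the periods of theta forms independently of the dimension. Lemma~\ref{lem:primitive} shows that the bound is already attained on a modular curve.

Let $\epsilon\in\cS(H_3)$ be supported on $\OO_3^\times$, with $\epsilon(a)\in\mu_6$ and $\epsilon(a)a\equiv1\pmod3$. For $V=H\oplus K^m$, call $\phi\in\cS(V)$ \emph{admissible} if it is a sum of vectors
\[
\epsilon\otimes\xi_3\otimes\phi^{(3)},\qquad\xi_3\text{ integral},\quad\phi^{(3)}\in\cS_R(V^{(3)}).
\]

\subsection{The periods}

\begin{lemma}\label{lem:symbol}
There is $e\in\lambda R^\times$ such that, for every $\phi'\in\cS_R(H^{(3)})$,
\[
\frac1\Omega\int_{\infty}^0\Theta(\epsilon\otimes\phi')\equiv\frac e3\Bigl(2\phi'(0)-\int\phi'\Bigr)\pmod R .
\]
Here $\widehat\OO^{(3)}$ has volume one.
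\end{lemma}

\begin{proof}
We may take $\phi'$ to be the characteristic function of $b+n\widehat\OO^{(3)}$, where $n\equiv1\pmod3$ is a positive integer and $b\in K\cap3\OO_3$. By \eqref{eq:qexp}, the integral is the Hecke sum $\sum\epsilon(a)\phi'(a)/\bar a$. Let $E_1^*$ be the weight-one Eisenstein series of $\Omega\OO$. It is periodic and differs from the Weierstrass $\zeta$-function by an $\mathbf R$-linear function. Separating the six unit classes modulo $3$ gives
\[
\frac1\Omega\int_\infty^0\Theta(\epsilon\otimes\phi')=\frac{G(x)}{3n},\qquad
G(x)=\sum_{u\in\mu_6}E_1^*(y+ux),
\]
where $y=\Omega/3$ and $x=\Omega\bar b/3n$. The point $x$ has order prime to $3$, and it is zero exactly when $\phi'(0)=1$.

We have $\wp(y)^3=-1$ and $\wp'(y)^2=-3$. The duplication formula for $\zeta$ gives $E_1^*(y)=-\wp(y)^2/\wp'(y)$. Hence $e:=G(0)=2\wp(y)^2\wp'(y)$ lies in $\lambda R^\times$. For $x\ne0$ we use
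\[
\zeta(y+x)+\zeta(y-x)-2\zeta(y)=\frac{\wp'(y)}{\wp(y)-\wp(x)}
\]
and obtain
\[
G(x)=e+\frac{3\wp(y)^2\wp'(y)}{\wp(y)^3-\wp(x)^3}=e\,\frac{\wp'(x)^2-3}{\wp'(x)^2+3}.
\]
By Lemma~\ref{lem:torsion}, this is congruent to $-e$ modulo $3R$. Since $\int\phi'=n^{-2}\equiv1\pmod3$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:integral}
If $\phi$ is admissible, then $f_\phi\in\mathcal H_R$. One may take the level to be $\mathcal U_3\mathcal U^{(3)}$, where $\mathcal U_3$ is sufficiently small and $\mathcal U^{(3)}$ is any compact open subgroup fixing the vectors $\phi^{(3)}$.
\end{proposition}

\begin{proof}
We may assume that $\phi=\epsilon\otimes\xi_3\otimes\phi^{(3)}$. Let $\mathcal U_3$ be a deep principal congruence subgroup fixing $\epsilon\otimes\xi_3$. Homomorphisms to $E$ form a saturated submodule of $\Hom(H_1,\Omega\OO)$, so we must show that all periods lie in $\Omega R$. By weak approximation, each component is represented by an element of $\U(V)(\A_f^{(3)})$. By Lemma~\ref{lem:lattice}(2), it is therefore enough to consider the period of an element $\gamma\in\U(V)(\Q)$ which fixes $\phi$ and has $3$-component in $\mathcal U_3$.

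View $\phi$ as a function on $\A_{K,f}$ with values in $\cS(K^m)$. The constant Fourier--Jacobi coefficients of $\Theta(\phi)$ at the cusps $\infty$ and $0$ depend only on $\phi(0)$ and $\int\phi$, respectively. Both vanish, because $\epsilon(0)=\int\epsilon=0$. A primitive of $\Theta(\phi)$ thus has a limit at each of these cusps, independent of the geodesic of approach.

Put $I(\phi)=\Omega^{-1}\int_\infty^0\Theta(\phi)$. By \eqref{eq:restrict}, the restriction of $\Theta(\phi)$ to $\mathfrak B_H$ is $\Theta(\epsilon\otimes\phi')$, where $\phi'(a)=\theta(\xi_3\otimes\phi^{(3)}(a))$. This function is $R$-valued because $\xi_3$ is integral. Lemma~\ref{lem:symbol} gives
\begin{equation}\label{eq:polar}
I(\phi)\equiv\frac e3\bigl(2c_\infty(\phi)-c_0(\phi)\bigr)\pmod R,\qquad c_\infty(\phi)=\phi'(0),\quad c_0(\phi)=\int\phi'.
\end{equation}
The functionals $c_\infty$ and $c_0$ are invariant under the $\A_f^{(3)}$-points of the unipotent radicals at $\infty$ and $0$, respectively. A rational Levi element lying in $\mathcal U_3$ multiplies $c_\infty$ by a number congruent to $1$ modulo $3$. This follows from the formula for $\tilde\nu$ and the rational invariance of $\theta$.

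Write $\gamma=n_0ln_\infty$, with $l$ in the Levi factor and $n_0,n_\infty$ in the unipotent radicals at $0,\infty$. The three factors are rational and lie in $\mathcal U_3$. We have $\gamma\infty=n_0\infty$ and $n_00=0$, so the period of $\gamma$ is
\[
\Omega\bigl(I(\phi)-I(n_0^{-1}\phi)\bigr).
\]
Now $c_0(n_0^{-1}\phi)=c_0(\phi)$. Also $n_0^{-1}\phi=ln_\infty\phi$, whence $c_\infty(n_0^{-1}\phi)\equiv c_\infty(\phi)\pmod{3R}$. The polar terms in \eqref{eq:polar} cancel.
\end{proof}

\subsection{A primitive map on the modular curve}
Fix a prime $\mathfrak l\mid7$ of $K$. Let $\phi_H$ be the product of $\epsilon$ with the characteristic function of $1+\mathfrak l\widehat\OO^{(3)}$, and put $f_H=f_{\phi_H}$. Since $(\OO/\mathfrak l)^\times=\mu_6$,
\[
\Theta(\phi_H)=\sum_{(\mathfrak a,3\mathfrak l)=1}\nu(\mathfrak a)q^{N\mathfrak a}\frac{dq}q=\bigl(q-2q^4+O(q^7)\bigr)\frac{dq}q .
\]
This is a $K$-linear combination of two translates of the newform of $E$, so its periods lie in $\Omega K$. By Proposition~\ref{prop:integral}, some multiple $nf_H$ with $3\nmid n$ is a morphism $X(N)\to E$, where $N$ is a power of $21$. We normalize it to vanish at $\infty$.

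\begin{lemma}\label{lem:primitive}
This morphism does not factor through $[\lambda]:E\to E$ over $\Qb$.
\end{lemma}

\begin{proof}
The morphism is given by $z=n(q-q^4/2+O(q^7))\in R[[q]]$. In the standard parameter, the formal logarithm of $E$ contains only exponents congruent to $1$ modulo $3$, by the action of $\mu_3$. It is therefore $3$-integral, and so is its inverse. Since $y=-z^{-3}+O(z^3)$,
\[
y+\tfrac12=-(nq)^{-3}u,\qquad u=1+\tfrac12(3-n^3)q^3+\cdots\in R[[q]].
\]
The divisor of $y+\frac12$ is three times the difference of two points of $E[\lambda]$, so its pullback by $[\lambda]$ is a cube. A factorization would thus make $q^{-1}u^{1/3}$ a modular function of level $N$.

Modular forms have bounded denominators. Hence $u^{1/3}$ would lie in the fraction field of $R_0[[q^{1/N}]]$ for some discrete valuation ring $R_0\subset R$. That ring is integrally closed, so $u^{1/3}$ would be integral. But its coefficient of $q^3$ is $(3-n^3)/6$.
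\end{proof}

\part{CM points and their reductions}

\section{CM points and supersingular lifts}\label{sec:cm}
We first describe the CM points attached to $M$ and the Galois action on their images in $E$. We then choose a supersingular point on the modular curve (cf.\ Lemma~\ref{lem:ihara}) and lift it to such a CM point (cf.\ Proposition~\ref{prop:lift}).

\subsection{Lines and cubic characters}
An \emph{$M$-line} is the space $M$ with a $K$-hermitian form $\Tr_{M/K}(\alpha x\bar y)$, where $\alpha\in F^\times$. At $3$ it is a sum of $d$ eigenlines, indexed by the primes $v\mid3$. The $v$-th is isometric to $K_3e_1$ if $\alpha$ is a local norm at $v$, and to $K_3e_+$ otherwise.

\begin{lemma}\label{lem:line}
Let $\Sigma$ be a set of places of $F$ above $3\infty$, of even cardinality. There is an $M$-line with a self-dual $\OO_M$-lattice at every $\ell\ne3$, such that $\Sigma$ is the set of places above $3\infty$ where $\alpha$ is not a norm.
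\end{lemma}

\begin{proof}
Let $\mathfrak d$ be the different of $F$. The lattices exist exactly when $\alpha\mathfrak d$ has even valuation at each prime inert in $M$. These are the primes of norm $2$ modulo $3$. Since $3$ splits completely, $N\mathfrak d=d_F\equiv1\pmod3$. So an even number of inert primes divide $\mathfrak d$ to an odd power, and the prescribed local invariants satisfy the product formula.
\end{proof}

Let $T$ be the norm-one torus of $M/F$, viewed over $\Q$. Let $T_0\subset T(\A_f)$ be the maximal compact subgroup, and let $T_1\subset T_0$ consist of the elements congruent to $1$ at $\pi$. Then $C=T_0/T_1$ is cyclic of order $p-(\frac p3)$, and $T(\Q)\cap T_0=\mu_6$.

By Hilbert 90, $T(\Q)\backslash T(\A_f)/T_0$ is a quotient of the relative class group. Its order $h_T$ is therefore prime to $3$. The group
\[
\mathcal G=T(\Q)\backslash T(\A_f)/T_1
\]
has representatives $tu$, where $t$ runs over $h_T$ elements of $T(\A_f^{(3p)})$, and $u$ runs over representatives of $C/\mu_6$ supported at $\pi$. Sums over $\mathcal G$ always use these representatives.

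For $a\in F^\times$, the Kummer character $\chi_a(\sigma)=(\sqrt[3]a)^\sigma/\sqrt[3]a$ of $\Gal(\Qb/M)$ is anticyclotomic of odd order. It may thus be viewed as a character of $T(\Q)\backslash T(\A_f)$. The $\chi_a$-eigenspace of $E(\Qb)$ is $E_a(M)$.

From now on $\chi$ is either $\chi_\pi$ or $\chi_{\pi^2}$. It is unramified outside $3\pi$ and tamely ramified at $\pi$. At $v\mid3$ its conductor divides $3$, so $\chi_v\in\Xi$. Moreover $\chi_v=1$ exactly when $\pi$ is a cube at $v$.

\subsection{The Galois action}
For $g\in\SU(H)(\A_f)$ and admissible $\phi$, put
\[
\Phi_\phi(z)=f_\phi(z,zg).
\]
This is an $R$-linear combination of $K$-morphisms $X_V\to E$. If $t\in\U(V)(\A_f)$ commutes with $g$, then $\Phi_\phi(zt)=\Phi_{t\phi}(z)$. If $\xi\in\cS(K^{m'})$ is integral at $3$ and lies in $\cS_R$ elsewhere, then \eqref{eq:restrict} gives
\begin{equation}\label{eq:Phi-restrict}
\Phi_{\phi\otimes\xi}|_{X_V}=\theta(\xi)\Phi_\phi .
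\end{equation}

Suppose that $V=W\oplus W'$, where $W$ is an $M$-line of signature $(d-1,1)$. The negative $M$-eigenline $z\subset W\otimes\mathbf R$ singles out an embedding $M\subset\Qb$. We call $x=[z,h]$ a \emph{CM point}, and let $t\in T(\A_f)$ act on $V\otimes\A_f$ by $h^{-1}th$, where $t$ is the identity on $W'$. By Shimura reciprocity, $x^\sigma=xt$ when $\sigma\in\Gal(\Qb/M)$ corresponds to $t$. In all our cases $T(\A_f)$ commutes with $g$, and so
\begin{equation}\label{eq:galois}
\Phi_\phi(x)^\sigma=\Phi_{t\phi}(x).
\end{equation}
If $T_1$ acts on $\phi$ by $\chi$, we obtain a $\chi$-eigenvector
\begin{equation}\label{eq:P}
P=\sum_{\sigma\in\mathcal G}\chi(\sigma)^{-1}\Phi_\phi(x)^\sigma\in E(\Qb)_R .
\end{equation}

\subsection{The supersingular point and its lift}
At hyperspecial level at $p$, the variety $X_V$ has a smooth model over $\OO_{(p)}$; see \cite{RSZ}, which includes $p=2$. The model classifies abelian schemes $A$ up to prime-to-$p$ isogeny, together with an $\OO$-action of signature $(m+1,1)$, a prime-to-$p$ polarization, and a level structure
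\[
V\otimes\A_f^{(p)}\simeq\Hom_K(V^{(p)}E,V^{(p)}A).
\]
The inclusion $X_H\to X_V$ adds a factor $E^m$, and $X_H$ parametrizes $\OO\otimes\mathcal E$ for elliptic curves $\mathcal E$. If $\phi$ is spherical at $p$ and $g_p=1$, then $\Phi_\phi$ extends to the model by the N\'eron property of $E$.

For the rest of this section let $p\equiv2\pmod3$. The Frobenius of $E/\F_{p^2}$ is $-p$, so $E(\F_{p^2})_R\simeq R/(p+1)$.

\begin{lemma}\label{lem:ihara}
There are a point $y$ of the special fibre of $X_H$, with underlying elliptic curve the reduction of $E$, and an element $g\in\SU(H)(\A_f^{(p)})$, trivial at almost all primes, such that $Q=f_H(y,yg)$ generates $E(\F_{p^2})_R$.
\end{lemma}

\begin{proof}
Level structures are taken relative to $E$. Hence the components of $X_H$ over $\F_{p^2}$ are Ihara's models of the curves $X(N)$, on which all supersingular points are rational. Ihara's theorem \cite{Ih} states that such a curve has no non-trivial connected unramified cover in which all supersingular points split completely.

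Choose $y$ on the component considered in Lemma~\ref{lem:primitive}, and pull back $[\lambda]$ by $z\mapsto nf_H(y,z)$. The resulting cover is \'etale. It is geometrically connected by that lemma and specialization. So $f_H(y,z)$ is not divisible by $\lambda$ over $\F_{p^2}$ for some supersingular $z$. By strong approximation $z=yg$ at level $N$, with $g$ as stated.
\end{proof}

\begin{proposition}\label{prop:lift}
Give $K^d\subset K^m$ the structure of an $M$-line for which $\OO_p^d$ is $\OO_M$-stable. There are a CM point $x\in X_V$ and a prime of $\Qb$ above $\pi$ with the following properties.
\begin{enumerate}
\item At hyperspecial level, $x$ reduces to the image of $y$. The group $T(\A_f^{(p)})$ acts through its given action on $K^d$.
\item The self-dual lattice at $p$ is an orthogonal sum $L\oplus L'$, with $L\supset\Lambda_1\oplus\Lambda_2$ as in Lemma~\ref{lem:lattice}(3). The $\pi$-component of $T_0$ acts by scalars on $\Lambda_1$ and trivially on $\Lambda_2\oplus L'$. Its other components above $p$ act only on $L'$, and preserve it.
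\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathscr G=E[p^\infty]$, with special fibre $\mathbb G$, and let a superscript $c$ conjugate the $\OO$-action. The $p$-divisible group at the image of $y$ is $\mathbb G^c\times\mathbb G\times\mathbb G^m$. The $\pi$-part $\mathbb G_\pi$ of $\mathbb G^d$ is one copy of $\mathbb G$. We lift all factors other than $\mathbb G^c\times\mathbb G_\pi$ by copies of $\mathscr G$.

Let $\mathscr G'$ be the quotient of $\mathscr G$ by a subgroup of order $p$. This is a quasi-canonical lift in the sense of Gross \cite{Gr}. The isogeny $\mathscr G\to\mathscr G'$ reduces to Frobenius, which conjugates the action on the tangent space. Therefore $\OO\otimes\mathscr G'$ is a principally polarized lift of $\mathbb G^c\times\mathbb G_\pi$. It receives an isogeny from
\[
\OO\otimes\mathscr G=\mathscr G\times\mathscr G^c
\]
which multiplies the polarization by $p$, and whose reduction maps the factor $\mathscr G^c$ onto $\mathbb G_\pi$.

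The Serre--Tate theorem now gives a lift of the polarized abelian variety and of its level structure. Up to isogeny, this lift is the product of a factor with CM by $M$ and of copies of $E$. The CM type of the first factor is induced from $K$, except at the embedding belonging to $\pi$, where it is conjugated. So the lift is a CM point satisfying (1). The displayed isogeny gives the lattices in (2).
\end{proof}

\section{The inert case}\label{sec:inert}
In this section $p\equiv2\pmod3$ and $k=k(\pi)\in\{0,2\}$. We compare $\chi$ with a character $\chi'$ unramified at $\pi$. The $\chi'$-component is a torsion point whose order can be computed (cf.\ Lemma~\ref{lem:trace}), and this forces the $\chi$-component to have infinite order.

\subsection{The two vectors}
Take $m=2d+2$. Apply Lemma~\ref{lem:line} to the set of primes $v\mid3$ with $\chi_v\ne1$. The resulting $M$-line is everywhere locally isometric to $K^d$, hence isometric to it.

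By weak approximation at $3$ and $p$, we can choose the isometry with two further properties. First, $\OO_p^d$ is $\OO_M$-stable. Second, the eigenlines at $3$ are close to those spanned by $e_1,\dots,e_d$ if $k=0$, and by $e_+,e_-,e_3,\dots,e_d$ if $k=2$. We take them so close that $T(\Q_3)$ acts on the vectors of Proposition~\ref{prop:vectors} by the characters given there.

Choose $h\in\U(K^d)(\A_f^{(3p)})$ carrying the standard lattices to $\OO_M$-stable ones. Let $g$ and $x$ be as in Lemma~\ref{lem:ihara} and Proposition~\ref{prop:lift}.

If $k=0$, put $\xi_3=\xi_3'=D^{\otimes m}$ and $\chi'=1$. If $k=2$, let $\chi_\pm$ be the two non-trivial components of $\chi$ at $3$, and put
\[
\xi_3=\beta(\chi_+,\chi_-)\otimes D^{\otimes(m-2)},\qquad
\xi_3'=\beta(\chi_+,\chi_+^{-1})\otimes D^{\otimes(m-2)}.
\]
The character $(\chi_+,\chi_+^{-1})$ of $T_0$ is trivial on $\mu_6$. As $3\nmid h_T$, it extends to a cubic character $\chi'$ of $T(\Q)\backslash T(\A_f)$.

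In both cases set
\[
\xi=\xi_3\otimes h\xi^0,\quad\xi'=\xi_3'\otimes h\xi^0,\qquad
\phi=\phi_H\otimes\xi,\quad\phi'=\phi_H\otimes\xi'.
\]
Then $T_1$ acts on $\phi$ by $\chi$ and on $\phi'$ by $\chi'$. The vectors $\phi$, $\phi'$ and $(\phi'-\phi)/\lambda$ are admissible. Let $P$ be given by \eqref{eq:P}, and let $P'$ be the analogous sum for $(\chi',\phi')$.

\subsection{Reduction and division}

\begin{lemma}\label{lem:trace}
The point $P$ reduces to zero. The point $P'$ generates the torsion submodule of the $\chi'$-eigenspace of $E(\Qb)_R$.
\end{lemma}

\begin{proof}
The group $C$ acts through inertia at $\pi$, so it does not change reductions. Proposition~\ref{prop:lift}(1) and \eqref{eq:Phi-restrict} give
\[
\overline P=\sum_{t,u}\chi(tu)^{-1}\theta(t\xi)\,Q,\qquad
\overline{P'}=|C/\mu_6|\sum_t\chi'(t)^{-1}\theta(t\xi')\,Q .
\]
If the $\pi$-component of $\chi$ is trivial on $\mu_3$, the sum over $u$ in $\overline P$ vanishes, since $\chi$ is ramified at $\pi$. Otherwise the rational element $\omega\in T(\Q)$, acting on $K^d$, multiplies $\xi$ by a non-trivial scalar. Then $\theta(t\xi)=0$ for all $t$. In both cases $\overline P=0$.

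By Lemma~\ref{lem:lattice}(3) and Proposition~\ref{prop:lift}(2), we have $\sum_{u\in C}u\phi'=0$. Hence $6P'=0$. Put $\theta_0=\theta(\xi_3'\otimes\xi^0)$. It equals $1$ if $k=0$ and lies in $\lambda R^\times$ if $k=2$. Lemma~\ref{lem:genus} gives
\[
\sum_t\chi'(t)^{-1}\theta(t\xi')\equiv h_T\theta_0\pmod{\lambda\theta_0R}.
\]
So $\overline{P'}$ is a unit multiple of $\frac{p+1}3\theta_0Q$. It follows that $P'$ generates $E[3]_R$ if $k=0$, and $E[\lambda]_R$ if $k=2$.

In the first case the torsion of the eigenspace is $E[3]_R$, because $M/K$ is unramified at $\lambda$. In the second it is $E[\lambda]_R$, because $E[3]$ is rational and $\chi'\ne1$.
\end{proof}

The next argument adapts the integral boundary criterion of \cite[\S8]{BT}.

\begin{theorem}\label{thm:inert}
The point $P$ is not torsion.
\end{theorem}

\begin{proof}
The $R$-span of $\phi$ and $(\phi'-\phi)/\lambda$ is stable under $T_1$. The subgroup $T(\Q)\cap T_1\subset\{\pm1\}$ acts trivially on it. Let $\mathcal M$ be the module induced from it to $T(\Q)\backslash T(\A_f)$, which is free over $R$. By \eqref{eq:galois}, the map
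\[
j:\mathcal M\to E(\Qb)_R,\qquad\sigma\otimes\eta\mapsto\Phi_\eta(x)^\sigma
\]
is Galois-equivariant. Consider the eigenvectors
\[
v=\sum_{\sigma\in\mathcal G}\chi(\sigma)^{-1}\sigma\otimes\phi,\qquad
v'=\sum_{\sigma\in\mathcal G}\chi'(\sigma)^{-1}\sigma\otimes\phi'.
\]
They map to $P$ and $P'$. Since $\chi\equiv\chi'\pmod\lambda$, the element $v''=(v'-v)/\lambda$ lies in $\mathcal M$, and
\[
\sigma v''=\chi'(\sigma)v''+\frac{\chi'(\sigma)-\chi(\sigma)}\lambda\,v .
\]
Suppose that $P$ is torsion. It reduces to zero, so $P=0$. Then $j(v'')$ is a $\chi'$-eigenvector with $\lambda j(v'')=P'$. This contradicts Lemma~\ref{lem:trace}.
\end{proof}

\section{The split case}\label{sec:split}
Now let $p\equiv1\pmod3$ and $k(\pi)=1$. Then $p\not\equiv1\pmod9$. Write $\chi_+$ for the unique non-trivial component of $\chi$ at $3$. We first find a Shimura subvariety on which one of our maps is a non-zero constant (cf.\ Proposition~\ref{prop:constant}). This constant determines the reductions of a CM point at both primes of $M$ above $\pi$ (cf.\ Lemma~\ref{lem:two}).

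\subsection{A non-zero torsion value}
Put $V_1=H\oplus K$ and
\[
V=V_1\oplus K^2\oplus K^{d-1}\oplus K^d .
\]
Apply Lemma~\ref{lem:ihara} and Proposition~\ref{prop:lift} to $V_1$, with the field $\Q$ and the prime $2$. We obtain $g$, a generator $Q$ of $E(\F_4)_R\simeq R/3$, and a point $x_1=[z_1,h_1]$. Here $z_1$ comes from a rational negative line $W_1\subset V_1$.

Put
\[
V^\flat=W_1\oplus Ke_+\oplus K^{d-1},
\]
and map its Shimura variety $X^\flat$ to $X_V$ by $[z,u]\mapsto[z,uh_1]$. We use $h_1$ to identify $V^\flat\otimes\A_f$ with a subspace of $V\otimes\A_f$. Then $W_1$ becomes the summand $K$ of $V_1$ away from $2$, and the span of $\Lambda_1$ at $2$. In particular $\U(V^\flat)(\A_f)$ commutes with $g$.

\begin{proposition}\label{prop:constant}
There is an admissible vector $\phi^*$, with $3$-component
\[
\epsilon\otimes D\otimes\beta(\chi_+,\chi_+^{-1})\otimes D^{\otimes(2d-1)},
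\]
whose factors on $V^\flat$ and on $K^d$ are spherical at every $\ell\ne3$, and such that $\Phi_{\phi^*}$ is a non-zero constant $Q^*\in E[\lambda]_R$ on $X^\flat$.
\end{proposition}

\begin{proof}
Away from $2$ and $3$ we use $\phi_H$ and the standard spherical vectors. At $2$, consider the four lattices $\Lambda_1$, $\Lambda_2$ and $\Lambda_\pm=\OO_2e_\pm$. Each satisfies $\Lambda^\vee=\frac12\Lambda$. On their orthogonal complement we use the spherical vector.

The Heisenberg operators of each $\Lambda^\vee/\Lambda$ generate an algebra $M_2(R)$. Hence the vectors of $\cS_R$ fixed by the four lattices form a tensor product
\[
N_1\otimes N_2\otimes N_+\otimes N_-
\]
of free modules of rank two. A self-dual lattice containing $\Lambda_i\oplus\Lambda_j$ has a spherical vector $\phi_{ij}\in N_i\otimes N_j$. This vector is a perfect duality, invariant under the diagonal $\mu_3$. The standard spherical vector is $\phi_{12}\otimes\phi_{+-}$.

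Let $r$ be multiplication by $\omega$ on any one of the four lines. It satisfies $1+r+r^2=0$ on $N_i$, by Lemma~\ref{lem:lattice}(3). It is not scalar modulo $\mathfrak m$, since it permutes the Heisenberg operators non-trivially. Thus
\[
N_i\simeq R[r]/(1+r+r^2).
\]
In this module a primitive eigenvector is a unit multiple of $r-\zeta$, with $\zeta\in\{\omega,\omega^2\}$. Its image under the projection $\mathrm{pr}$ to the coinvariants $R/3$ is $\lambda$ times a unit. Its image under any $R$-valued eigenfunctional lies in $\lambda R$.

By \eqref{eq:Phi-restrict}, the reduction of $\Phi_\phi(x_1)$ above $2$ is given by a product $A\otimes B$, where
\[
A:N_1\otimes N_2\to E(\overline\F_2)_R,\qquad B:N_+\otimes N_-\to R
\]
and $B$ is a theta value on $K^2$.

Inertia acts through the first line, so $A=\mathrm{pr}\otimes A'$. Since $A(\phi_{12})=Q$, there is $n_2\in N_2$ with $\lambda A'(n_2)\ne0$.

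By the rational invariance of $\theta$, the functional $B$ is an eigenfunctional for $\omega$ on each of the lines $Ke_\pm$. So $B=b\,B_+\otimes B_-$, with $b\in R$ and primitive eigenfunctionals $B_\pm$. We have $(B_+\otimes B_-)(\phi_{+-})\in\lambda R$, while $B(\phi_{+-})\in\lambda R^\times$ by Proposition~\ref{prop:vectors}. Hence $b$ is a unit. Choose $n_-$ with $B_-(n_-)=1$.

Let $\phi^*$ have $2$-component $\phi_{1+}\otimes n_2\otimes n_-$. Contracting $\phi_{1+}$ with $B_+$ gives a primitive eigenvector of $N_1$. So $\Phi_{\phi^*}(x_1)$ reduces to a unit multiple of $\lambda A'(n_2)$, and it is non-zero.

The central element $\omega\in\U(V^\flat)(\Q)$ acts trivially on $X^\flat$, and it multiplies $\phi^*$ by $\chi_+(\omega)\ne1$. Therefore $\Phi_{\phi^*}|_{X^\flat}$ is killed by $\lambda$, and it is constant on each component. The stabilizer of $\phi^*$ in $\U(V^\flat)(\A_f)$ contains $\U(W_1)(\Q_3)$ and a hyperspecial subgroup at each $\ell\ne3$. Its determinant thus contains $\U(1)(\widehat\Z)$, so it permutes the components transitively.
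\end{proof}

\subsection{The two reductions}
Apply Lemma~\ref{lem:line} to one real place and the prime carrying $\chi_+$. The resulting $M$-line $W$ satisfies $W\oplus K\simeq V^\flat$, since this holds at every place. We obtain a CM point $x\in X^\flat$. After translating it by $\U(V^\flat)(\A_f)$, we may assume that $\OO_M$ preserves the self-dual lattices of $\phi^*$, and that its eigenlines at $3$ are $K_3e_+$ and the co-ordinate lines of $K^{d-1}$. Then $T_0$ acts on $\phi^*$ by $\chi_+$.

The $\pi$-part $W_\pi$ of $W_p$ is a split hermitian line. So $\cS_R(W_\pi)$ consists of the $R$-valued Schwartz functions on $\Q_p$. The $\pi$-component $\Q_p^\times$ of $T(\A_f)$ acts by dilations, multiplied by an unramified character congruent to $1$ modulo $3$. For such a function $\eta$, let $\phi^*[\eta]$ be obtained from $\phi^*$ by replacing the factor $\mathbf1_{\Z_p}$ with $\eta$.

\begin{lemma}\label{lem:two}
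The reduction of $\Phi_{\phi^*[\eta]}(x)$ is $(\int\eta)\,\overline{Q^*}$ above one prime of $M$ dividing $\pi$, and $\eta(0)\,\overline{Q^*}$ above the other. The same formulas, at the same primes, hold for $xt$ with $t\in T(\A_f^{(p)})$.
\end{lemma}

\begin{proof}
Fix a prime of $\Qb$ above $\pi$, and let $J(\eta)$ be the reduction in question. The functional $J$ is invariant under $\Z_p^\times$, which acts through inertia. The rational element $\omega\in T(\Q)$ fixes $x$, so $J=\chi_+(\omega)J$. Hence $J$ takes values in $E[\lambda]_R$.

Frobenius acts trivially on this module, so $J$ is invariant under all dilations. Since $p\equiv1\pmod3$, it takes the same value on the characteristic functions of all balls not containing $0$. Therefore
\[
J(\eta)=\eta(0)\,a+\Bigl(\int\eta\Bigr)b,\qquad a+b=\overline{Q^*}.
\]

Adjoin to $V^\flat$ the last co-ordinate line $K$ of $V$. On this line, replace the factor of $\phi^*$ by $\phi_0\otimes\eta'\otimes\xi$, with $\eta'\in\cS_R(K_p)$ and $\xi\in\cS_R(K^{(3p)})$. By \eqref{eq:Phi-restrict}, the reduction becomes $J(\eta)\theta_\xi(\eta')$, where $\theta_\xi(\eta')=\theta(\phi_0\otimes\eta'\otimes\xi)$.

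The point $x$ has ordinary reduction on the Shimura variety of $V^\flat\oplus K$. Fix a prime $\mathfrak p\mid p$ of $K$ and consider the $\mathfrak p$-adic Tate module at $x$. The CM type is induced from $K$ except at one embedding. So, above one prime of $M$ dividing $\pi$, the line belonging to $W_\pi$ is \'etale and its complement is connected. Above the other prime the roles are reversed.

A unipotent element that is trivial on the connected part and on the \'etale quotient does not change the reduction of $x$ at hyperspecial level. Consequently $J\otimes\theta_\xi$ takes the same value on $\mathbf1_{\Z_p}(s)\mathbf1_{\Z_p}(s')$ as on
\[
\mathbf1_{\Z_p}(s+s'/p)\mathbf1_{\Z_p}(s')\qquad\text{or}\qquad\mathbf1_{\Z_p}(s)\mathbf1_{\Z_p}(s'+s/p),
\]
according to the prime. For every $\xi$ we obtain, respectively,
\begin{equation}\label{eq:ab}
\theta_\xi(\mathbf1_{p\Z_p}-\mathbf1_{\Z_p})\,a=0
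\qquad\text{or}\qquad
\theta_\xi(\mathbf1_{p^{-1}\Z_p}-\mathbf1_{\Z_p})\,b=0 .
\end{equation}

We claim that each theta value in \eqref{eq:ab} is a unit for some $\xi$. Write $\mathfrak p=\varpi\OO$ with $\varpi\equiv1\pmod3$, and put $\gamma=\varpi/\bar\varpi\in\U(1)(\Q)$. This element fixes $\phi_0$. Modulo $3$, it carries $\mathbf1_{\Z_p}$ to $\mathbf1_{p^{\pm1}\Z_p}$. If the claim failed, the functional $\xi\mapsto\theta_\xi(\mathbf1_{\Z_p})\bmod\mathfrak m$ would therefore be $\gamma$-invariant.

Choose a power $u\ne1$ of $\gamma$ with $i=\ord_5(u-1)>0$, and take $\xi=\rho_5(5^{-i})\xi^0$. Then $u$ multiplies $\xi$ by a primitive $5^i$-th root of unity, since $\langle5^{-i},5^{-i}u\rangle$ has valuation $-i$. On the other hand $\theta_\xi(\mathbf1_{\Z_p})$ is a Siegel value in $R^\times$. This contradiction proves the claim.

Thus $a=0$ at one prime and $b=0$ at the other. The argument applies equally to $xt$, by Proposition~\ref{prop:constant}.
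\end{proof}

\begin{theorem}\label{thm:split}
For $\phi=\phi^*[\mathbf1_{1+p\Z_p}]$, the point $P$ of \eqref{eq:P} is not torsion.
\end{theorem}

\begin{proof}
The group $T_1$ acts on $\phi$ by $\chi$. Each translate of $\mathbf1_{1+p\Z_p}$ under $C$ vanishes at $0$ and has integral congruent to $1$ modulo $3$. By Lemma~\ref{lem:two}, the point $P$ reduces to zero at one prime, and to
\[
h_T\,\frac{p-1}6\,\overline{Q^*}
\]
at the other. This is non-zero, because $3\nmid h_T$ and $p\not\equiv1\pmod9$. So $P$ is a non-zero point in the kernel of a reduction map, and it cannot be torsion.
\end{proof}

\part{Central derivatives}

\section{The Gross--Zagier formula}\label{sec:gz}
It remains to relate the points $P$ to $L$-functions over $F$. We show that they come from CM divisors on a Shimura curve over $F$, and apply the formula of Yuan--Zhang--Zhang.

\subsection{Passage to a Shimura curve}
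We use the following consequence of \cite[Theorem~1.2]{YZZ}. Let $A$ be a simple factor of the Jacobian of a Shimura curve over $F$, and fix a complex embedding of $\operatorname{End}^0(A)$. Let $\tau$ be a finite-order character of $\Gal(\Qb/M)$. Suppose that a point with CM by $M$, minus the Hodge class, has non-zero component in $A(\Qb)\otimes\C$ for this embedding and this character. Then the corresponding Rankin--Selberg $L$-function has a simple zero at the centre.

\begin{proposition}\label{prop:gz}
Let $x$ be a CM point for $V=W\oplus W'$, with $\dim W'>d$. Let $g\in\SU(V)(\A_f)$ be trivial at almost all primes, and let $a\in F^\times$. Suppose that some linear combination of the conjugates over $M$ of $f_\phi(x,xg)$ is a non-zero $\chi_a$-eigenvector in $E(\Qb)\otimes_\OO\C$. Then $\ord_{s=1}L(s,E_a/F)\le1$.
\end{proposition}

\begin{proof}
Since $W'$ is positive definite of dimension greater than $d$, it contains a totally positive $M$-line $W''$. The special unitary group of the $M$-plane $W\oplus W''$ is the norm-one group $B^1$ of a quaternion algebra over $F$, split at exactly one real place. Write $x=[z,h]$. The disc of $B^1$ lies in $\mathfrak B_V$ and passes through $z$. For every $h'$, the map $z'\mapsto[z',h']$ on this disc factors through a component of a Shimura curve for $B$.

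Choose a prime $\mathfrak q\mid\ell$ of $F$, inert in $M$, such that $g_\ell=1$ and $B$ splits at $\mathfrak q$. The group $B^1_{\mathfrak q}=\mathrm{SL}_2(F_{\mathfrak q})$ acts on $\cS(V)$ through its Weil representation on the Schwartz functions on $M_{\mathfrak q}$. There, a functional invariant under the upper unipotents is a multiple of evaluation at $0$. One invariant under the lower unipotents is a multiple of the integral. So the coinvariants vanish, and we can write
\[
\phi=\sum_i(s_i-1)\phi^{(i)},\qquad s_i\in h^{-1}B^1_{\mathfrak q}h .
\]
The $s_i$ commute with $g$, and hence
\[
f_\phi(x,xg)=\sum_i\bigl(f_{\phi^{(i)}}(xs_i,x)-f_{\phi^{(i)}}(xs_ig,xg)\bigr).
\]
By strong approximation for $B^1$, each pair on the right consists of two CM points on one connected Shimura curve.

Let $\mathcal J$ be the Jacobian of the Shimura curve at a sufficiently deep level. Let $\mathcal C\subset\mathcal J(\Qb)\otimes\C$ be spanned by the points with CM by $M$, minus the Hodge classes. We have shown that the image of the Galois-equivariant map
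\[
\Hom_{\Qb}(\mathcal J,E_a)\otimes\mathcal C\longrightarrow E_a(\Qb)\otimes\C
\]
contains a non-zero vector fixed by $\Gal(\Qb/M)$. So there are $A$, an embedding and a character $\tau$ as above, such that $\tau$ occurs in the corresponding part of $\mathcal C$ and $\tau^{-1}$ occurs in that of $\Hom_{\Qb}(A,E_a)\otimes\C$.

By the first property, the Rankin--Selberg $L$-function has a simple zero. By the second, its two-dimensional representation of $\Gal(\Qb/M)$ contains one of the two characters of the Tate module of $E_a$. It is therefore the product of $L(s,E_a/F)$ with the $L$-function of another Hecke character of weight one. The latter is entire, and the proposition follows.
\end{proof}

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The completions of $F$ at the bad primes are $\Q_3$ and $\Q_p$, so the local root numbers are those known over $\Q$ \cite{BS}. Each real place contributes $-1$, and $\pi$ contributes $(\frac p3)$. A prime above $3$ contributes $-1$ if $\pi$ is a cube there, and $+1$ otherwise. This proves \eqref{eq:root}, and under our hypotheses both orders of vanishing are odd.

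The hypotheses say that either $p\equiv2\pmod3$ and $k(\pi)\in\{0,2\}$, or $p\equiv1\pmod3$ and $k(\pi)=1$. Theorems~\ref{thm:inert} and \ref{thm:split} give a non-torsion point $P$ for each of $\chi_\pi$ and $\chi_{\pi^2}$. In both constructions $\dim V=2d+4$, so Proposition~\ref{prop:gz} shows that the orders are at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:syl} and Corollary~\ref{cor:rank}]
The norm of $\pi$ is the product of its images in the $d$ copies of $\Q_3$. Hence $k(\pi)=0$ implies $p\equiv\pm1\pmod9$, and $k(\pi)=1$ implies $p\not\equiv\pm1\pmod9$. The cases of Theorem~\ref{thm:syl} therefore satisfy the hypotheses of Theorem~\ref{thm:main}.

Let $a\in\{\pi,\pi^2\}$. The point $P$ shows that $E_a(M)\otimes\Q=E_a(F)\otimes K$ is non-zero. So $X^3+Y^3=a$ has infinitely many solutions in $F$.

The representation attached to $E_a$ is supercuspidal above $3$. Hence there are CM extensions $M'\ne M$ of $F$ over which its root number is $-1$. By \cite{FH}, we may choose $M'$ so that the twist of $E_a$ by $M'/F$ has non-zero central value. By Theorem~\ref{thm:main} and \cite{YZZ}, a Heegner point in $E_a(M')$ then has infinite order. As $E_a$ does not acquire CM over $M'$, Nekov\'a\v r's form of Kolyvagin's theorem \cite{Ne} gives rank one and finiteness of the Tate--Shafarevich group over $M'$. The same conclusions follow over $F$.
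\end{proof}

\appendix
\section{Examples}
The field $F=\Q(\sqrt{13})$ satisfies \eqref{eq:H}, since $\Q(\sqrt{-39})$ has class number $4$. Its two $3$-adic embeddings send $\sqrt{13}$ to $\pm2$ modulo $9$. Put $\eta=(1+\sqrt{13})/2$. All three cases of Theorem~\ref{thm:main} occur.
\begin{itemize}
\item The element $(9+\sqrt{13})/2$ has $p=17$ and $k=0$. It is written as a cube sum in the introduction.
\item The element $2\sqrt{13}-3=\eta^3+(-2)^3$ has $p=43$ and $k=1$.
\item The element $\pi=15+4\sqrt{13}$ has $p=17$ and $k=2$. It equals $ab$, where $a=\eta+1$ and $a+b=\eta^3$. This gives the point $(-\pi/\eta^2,\ \pi(a-b)/2\eta^3)$ on $E_\pi$.
\end{itemize}

\end{document}
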